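\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Qh}{\widehat{\mathbb{Q}}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1: #2}}

\begin{document}

\title[A short construction of the Pekar process]{Brownian occupation measures under Coulomb attraction: A short construction of the Pekar process}
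\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional Brownian motion weighted by the Coulomb energy of its own occupation measure. Bolthausen, K\"onig and Mukherjee \cite{BKM17} proved that this occupation measure converges in law to a random shift of $\psi_0^2$, where $\psi_0$ is the Pekar maximizer and the shift has density proportional to $\psi_0$. We give a short proof of their theorem. Apart from textbook facts, it uses only Lieb's theorem on the maximizers of the Pekar functional.

The proof has two parts. One application of It\^o's formula, with a test function built from the past of the path, replaces the large deviation theory. An exact identity, obtained from Brownian scaling and the Markov property, then shows that any limit law of the shift is an eigenmeasure of a Feynman--Kac operator. This gives tightness and identifies the limit at the same time. It also gives the convergence of the path measures to a mixture of Pekar processes.
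\end{abstract}

\maketitle

\section{Motivation and introduction}

\subsection{Motivation}
In Feynman's description of the polaron, an electron in a polar crystal is represented by a Brownian path that attracts itself through a Coulomb potential. At strong coupling the attraction acts over long stretches of time, and one expects it to behave like a mean-field interaction. Donsker and Varadhan \cite{DV83} confirmed this for the free energy, which is given by Pekar's variational formula. Spohn \cite{Sp87} predicted that the path itself is described by a diffusion built from the Pekar maximizer, the \emph{Pekar process}. For the mean-field model this picture was established in \cite{BKM17}, on the basis of \cite{MV16} and \cite{KM17}. For the increments of the polaron measure it was established in \cite{MV20}. Our aim is to prove the main theorem of \cite{BKM17} directly, without using any result of these papers.

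\subsection{The model and the problem}\label{sec-model}
Let $W$ be a Brownian motion in $\R^3$ started at the origin, with law $\PP$, and let $L_t=\frac1t\int_0^t\delta_{W_s}\,\dd s$. This is a random element of the space $\Mcal_1$ of probability measures on $\R^3$, which carries the weak topology. We identify integrable functions with measures and write
\[
\Lambda\mu(x)=\int\frac{\mu(\dd y)}{|x-y|},\qquad
\langle\mu,\sigma\rangle=\int\Lambda\mu\,\dd\sigma,\qquad
H(\mu)=\|\mu\|^2=\langle\mu,\mu\rangle .
\]
The Coulomb form $\langle\cdot,\cdot\rangle$ is an inner product on the finite signed measures $\mu$ with $H(|\mu|)<\infty$, see \cite[Chapter I]{La72}. A norm without subscript is always this \emph{Coulomb norm}. The mean-field path measure is
\[
\dd\Ph_t=\frac1{Z_t}\,\e^{tH(L_t)}\,\dd\PP,\qquad Z_t=\E\,\e^{tH(L_t)},
\]
and $\Eh_t$ denotes its expectation. The problem is to find the limit of $\Qh_t=\Ph_t\circ L_t^{-1}$ as $t\to\infty$.

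The answer involves the Pekar variational problem
\[
\rho=\sup\big\{\Ecal(f)\colon f\in H^1(\R^3),\ \|f\|_2=1\big\},\qquad
\Ecal(f)=H(f^2)-\tfrac12\|\nabla f\|_2^2 .
\]

\begin{theorem}[Lieb \cite{L77}]\label{thm-Lieb}
We have $0<\rho<\infty$. There is a maximizer $\psi_0$ that is smooth, strictly positive, radial and non-increasing in $|x|$. The non-negative maximizers are exactly the shifts $\psi_x=\psi_0(\cdot-x)$, $x\in\R^3$. The radial function $V=2\Lambda\psi_0^2$ is continuous and vanishes at infinity, and $\frac12\Delta\psi_0+V\psi_0=\lambda\psi_0$ for a constant $\lambda$.
\end{theorem}

Let $\mu_x$ be the measure with density $\psi_x^2$, and let $\mathfrak m=\{\mu_x\colon x\in\R^3\}$. Integrating the Euler--Lagrange equation against $\psi_0$ gives $\lambda=\rho+H(\mu_0)$. Define the Feynman--Kac operators
\begin{equation}\label{eq-FK}
P_sf(x)=\E\Big[f(x+W_s)\exp\Big\{\int_0^sV(x+W_r)\,\dd r\Big\}\Big].
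\end{equation}
Since $\psi_0$ and $V$ are bounded, It\^o's formula and the Euler--Lagrange equation give
\begin{equation}\label{eq-ground}
P_s\psi_0=\e^{\lambda s}\psi_0 .
\end{equation}

\section{Main results}

\subsection{Convergence of the occupation measures}
The following is \cite[Theorem 2.1]{BKM17}.

\begin{theorem}\label{thm-main}
Weakly as probability measures on $\Mcal_1$,
\[
\lim_{t\to\infty}\Qh_t=\frac{\int_{\R^3}\psi_0(x)\,\delta_{\mu_x}\,\dd x}{\int_{\R^3}\psi_0(x)\,\dd x}.
\]
\end{theorem}

The Pekar process centered at $y$ and started at $0$ is the diffusion with generator $\frac12\Delta+\nabla\log\psi_y\cdot\nabla$. Its law $\PP^{(y)}$, restricted to the time interval $[0,s]$, has the $\PP$-density
\begin{equation}\label{eq-Pekar}
\frac{\psi_y(W_s)}{\psi_y(0)}\exp\Big\{\int_0^s\big(V(W_r-y)-\lambda\big)\,\dd r\Big\}.
\end{equation}
Our argument also yields the next result, which is stated in \cite[Section 2.1]{BKM17} without a detailed proof.

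\begin{cor}\label{cor-path}
As $t\to\infty$, the measures $\Ph_t$ converge to $\int\psi_0(y)\,\PP^{(y)}\,\dd y\big/\int\psi_0(y)\,\dd y$, weakly on $C([0,\infty),\R^3)$ with the topology of locally uniform convergence.
\end{cor}

\subsection{Earlier results}
The only earlier proof of Theorem \ref{thm-main} known to us has four stages.
\begin{enumerate}
\item Mukherjee and Varadhan \cite{MV16} compactify the space of measures modulo shifts and prove a large deviation principle there. They deduce the \emph{tube property}: under $\Ph_t$, the measure $L_t$ is weakly close to $\mathfrak m$.
\item K\"onig and Mukherjee \cite{KM17} extend this to $\Lambda L_t$ in the uniform norm, using super-exponential estimates on its modulus of continuity.
\item In \cite[Section 3]{BKM17}, the position of $L_t$ along $\mathfrak m$ is shown to be tight. This uses hitting time estimates and a path exchange argument, which goes back to the work of Bolthausen and Schmock \cite{BS97} on random walks.
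\item In \cite[Section 4]{BKM17}, the limit is identified by applying the ergodic theorem to a long initial piece of the path.
\end{enumerate}
Recent work on related models, such as \cite{P26}, also proceeds through the compactification of \cite{MV16}. Below, Section \ref{sec-tube} replaces (1), stage (2) is not needed, and a single identity replaces (3) and (4).

\subsection{Tube property in the Coulomb norm}
Put $\dist(\mu,\mathfrak m)=\inf_x\|\mu-\mu_x\|$.

\begin{theorem}\label{thm-tube}
For every $\eta>0$, $\ \lim_{t\to\infty}\Ph_t\{\dist(L_t,\mathfrak m)>\eta\}=0$.
\end{theorem}

Unlike the tube properties of \cite{MV16,KM17}, this statement has no exponential rate, and we will not need one. The Coulomb norm is convenient because, by the Cauchy--Schwarz inequality, it controls the interaction of $L_t$ with any other piece of path.

\subsection{Idea of the proof}
For Theorem \ref{thm-tube} we use the exponential martingale of Donsker and Varadhan \cite{DV75}. Usually its test function is fixed in advance, and compactness is needed to get by with finitely many test functions. We take instead the square root of the smoothed occupation measure accumulated so far, after adding a small constant. The martingale then produces the Dirichlet energy of this random function directly (Lemma \ref{lem-Ito}). Using the choice that is optimal for the past is the ``follow the leader'' rule of sequential prediction \cite{CL06}. For Markov chains with finite range, non-asymptotic bounds with a similar purpose were obtained in \cite{BHK07} from the joint density of the local times. As in \cite{KM17,BKM17}, the Coulomb singularity is handled by Khas'minskii's lemma. Near-maximizers of $\Ecal$ are handled by concentration-compactness \cite{Li84}.

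For Theorem \ref{thm-main} we compare paths of lengths $t$ and $t+s$, for a fixed $s$, in the spirit of the cavity method. The longer path can be viewed as a slight dilation of the shorter one. It can also be viewed, as in \cite{BS97,BKM17}, as the shorter one with a piece of length $s$ attached in front. In the first description the weight gains a factor of about $\exp\{\frac32sH(\mu_0)\}>1$, wherever the occupation measure is centered. In the second it gains a Feynman--Kac factor, which is close to $1$ if the center is far from the origin. Since the two descriptions must agree, the center cannot escape to infinity, and its limit law is an eigenmeasure of $P_s$.

\section{Tube property: Proof of Theorem \ref{thm-tube}}\label{sec-tube}

We use two classical facts. \emph{Newton's theorem} says that
\[
\Lambda v(x)=\int\frac{v(y)\,\dd y}{\max(|x|,|y|)}\qquad\text{for radial }v\ge0 .
\]
\emph{Khas'minskii's lemma} \cite{Kh59} says that if $v\ge0$ and $\sup_x\E\int_0^\infty v(x+W_r)\,\dd r\le\frac12$, then $\E\exp\{\int_0^\infty v(W_r)\,\dd r\}\le2$.

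\step{1}{The singularity.} For $\eps>0$ let $H_\eps(\mu)=\iint_{|x-y|\le\eps}|x-y|^{-1}\mu(\dd x)\mu(\dd y)$.

\begin{lemma}\label{lem-moments}
For all $t,\eps>0$,
\begin{equation}\label{eq-UV}
\E\exp\Big\{\frac t{4\eps}H_\eps(L_t)\Big\}\le4 .
\end{equation}
Moreover, for all $c>0$,
\begin{equation}\label{eq-moments}
\E\,\e^{ctH(L_t)}\le4\e^{4c^2t}\qquad\text{and}\qquad\sup_{t\ge1}\Eh_t\,\e^{cH(L_t)}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $v(y)=\one_{\{|y|\le\eps\}}/(4\eps|y|)$. The Green function of $W$ is $1/(2\pi|x-y|)$, so Newton's theorem gives
\[
\E\int_0^\infty v(x+W_r)\,\dd r=\frac{\Lambda v(x)}{2\pi}\le\frac{\Lambda v(0)}{2\pi}=\frac12 .
\]
By Jensen's inequality, the left side of \eqref{eq-UV} is at most
\[
\frac1t\int_0^t\E\exp\Big\{\int_0^tv(W_r-W_s)\,\dd r\Big\}\,\dd s .
\]
Seen from $W_s$, the past and the future are independent Brownian motions. By Khas'minskii's lemma, each contributes a factor of at most $2$. This proves \eqref{eq-UV}.

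The first bound in \eqref{eq-moments} follows from $H(L_t)\le H_\eps(L_t)+1/\eps$ with $\eps=1/(4c)$. For $t\ge1$, Jensen's inequality and $Z_t\ge1$ then give
\[
\Eh_t\,\e^{cH(L_t)}\le\big(\E\,\e^{(c+1)tH(L_t)}\big)^{1/t}\le4\e^{4(c+1)^2}.\qedhere
\]
\end{proof}

\step{2}{The Dirichlet energy.} The next inequality takes the place of the large deviation upper bound.

\begin{lemma}\label{lem-Ito}
Let $\phi\in C_c^\infty(\R^3)$ be an even probability density. For all $t,\delta>0$,
\begin{equation}\label{eq-Ito}
\E\exp\Big\{\frac t2\big\|\nabla\sqrt{\delta+\phi\star L_t}\,\big\|_2^2\Big\}\le\exp\Big\{\frac{\|\phi\|_2^2}{2\delta}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le s\le t$ put
\[
u_s(x)=\Big(\delta+\frac1t\int_0^s\phi(x-W_r)\,\dd r\Big)^{1/2},\qquad g_s=\phi\star\log u_s .
\]
Then $u_s-\sqrt\delta\in C_c^\infty(\R^3)$ and $\partial_su_s=\phi(\cdot-W_s)/(2tu_s)$. The field $g$ is adapted, $C^1$ in $s$ and smooth in $x$, with bounded and jointly continuous derivatives. Let $M$ be the stochastic exponential of $\int\nabla g_s(W_s)\cdot\dd W_s$, so that $\E M_t\le1$. By It\^o's formula,
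\[
\log M_t=g_t(W_t)-g_0(0)-\int_0^t\Big(\partial_sg_s+\tfrac12\Delta g_s+\tfrac12|\nabla g_s|^2\Big)(W_s)\,\dd s .
\]
Since $u_s\ge u_0=\sqrt\delta$, we have $g_t(W_t)\ge g_0(0)$ and
\[
(\partial_sg_s)(W_s)=\int\frac{\phi(x-W_s)^2}{2t\,u_s(x)^2}\,\dd x\le\frac{\|\phi\|_2^2}{2t\delta}.
\]
Next, $|\nabla g_s|^2\le\phi\star|\nabla\log u_s|^2$ by Jensen's inequality, and $\Delta\log u+|\nabla\log u|^2=\Delta u/u$. Hence
\[
\tfrac12\big(\Delta g_s+|\nabla g_s|^2\big)(W_s)\le\int\phi(x-W_s)\frac{\Delta u_s(x)}{2u_s(x)}\,\dd x
=t\int\partial_su_s\,\Delta u_s\,\dd x=-\frac t2\,\frac{\dd}{\dd s}\|\nabla u_s\|_2^2 .
\]
Altogether, $\log M_t\ge\frac t2\|\nabla u_t\|_2^2-\|\phi\|_2^2/(2\delta)$, and \eqref{eq-Ito} follows from $\E M_t\le1$.
\end{proof}

\step{3}{Near-maximizers.} The following deterministic fact goes back to Lions \cite{Li84}. We include a version of the standard proof.

\begin{lemma}\label{lem-stable}
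Every $f\in H^1(\R^3)$ satisfies $\Ecal(f)\le\rho\|f\|_2^6$. If $f_n\ge0$, $\|f_n\|_2\le1$ and $\Ecal(f_n)\to\rho$, then $\dist(f_n^2,\mathfrak m)\to0$.
\end{lemma}

\begin{proof}
Replacing $f$ by $a^2f(a\,\cdot)$ multiplies $\|f\|_2^2$ by $a$ and $\Ecal(f)$ by $a^3$. This proves the first claim.

It suffices to prove the second claim along a subsequence. Hardy's inequality $\|g/|\cdot-x|\|_2\le2\|\nabla g\|_2$ gives, for $f\in L^2$ and $g\in H^1$,
\begin{equation}\label{eq-Hardy}
\Lambda|fg|\le2\|f\|_2\|\nabla g\|_2,\qquad\text{and so}\qquad\|fg\|^2\le2\|fg\|_1\|f\|_2\|\nabla g\|_2 .
\end{equation}
Thus $\Ecal(f_n)\le2\|\nabla f_n\|_2-\frac12\|\nabla f_n\|_2^2$, and $(f_n)$ is bounded in $H^1$. Since $\sup\Lambda f_n^2\ge H(f_n^2)\ge\Ecal(f_n)$, we may shift $f_n$ so that $\Lambda f_n^2(0)\ge\rho/2$ for large $n$. By Rellich's theorem we may assume that, for some $f\ge0$, the differences $g_n=f_n-f$ tend to $0$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$.

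For every ball $B_R(x)$, \eqref{eq-Hardy} gives
\[
\Lambda g_n^2(x)\le2\|g_n\one_{B_R(x)}\|_2\|\nabla g_n\|_2+\|g_n\|_2^2/R .
\]
So $\Lambda g_n^2\to0$ pointwise and boundedly. It follows that $f\ne0$ and that $\langle f^2,g_n^2\rangle\to0$. Splitting $\R^3$ into a large ball and its complement, we also see that $\|fg_n\|_1\to0$, whence $\|fg_n\|\to0$. Put $a=\|f\|_2^2\in(0,1]$. Expanding the squares, we obtain
\[
\Ecal(f_n)=\Ecal(f)+\Ecal(g_n)+o(1),\qquad\|g_n\|_2^2\le1-a+o(1).
\]
The first claim now gives $\rho\le\Ecal(f)+\rho(1-a)^3\le\rho a^3+\rho(1-a)^3$. This forces $a=1$ and $\Ecal(f)=\rho$, so $f^2\in\mathfrak m$ by Theorem \ref{thm-Lieb}. Finally $\|g_n\|_2\to0$, and \eqref{eq-Hardy} yields $\|f_n^2-f^2\|\le2\|fg_n\|+\|g_n^2\|\to0$.
\end{proof}

\step{4}{Proof of Theorem \ref{thm-tube}.} Let $t\ge1$, $\eps=t^{-1/7}$ and $\delta=\eps^3$. Let $\phi=\eps^{-3}\phi_1(\cdot/\eps)$, where $\phi_1$ is a fixed smooth radial probability density supported in the unit ball. Constants $C$ do not depend on $t$. We will show that the random function
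\[
f=\sqrt{\delta+\phi\star L_t}-\sqrt\delta
\]
nearly maximizes $\Ecal$, and that $f^2$ is close to $L_t$.

By Newton's theorem, $0\le\Lambda\phi(x)\le1/|x|$, with equality on the right for $|x|\ge\eps$. Hence $H(\phi\star L_t)\le\langle L_t,\phi\star L_t\rangle$, and
\[
\|L_t-\phi\star L_t\|^2\le H(L_t)-\langle L_t,\phi\star L_t\rangle\le H_\eps(L_t).
\]
Next, $\phi\star L_t=f^2+h$ with $h=2\sqrt\delta f\ge0$. Therefore $\|f\|_2\le1$, $\|h\|_1\le1$ and $\|h\|_2\le2\sqrt\delta$. Splitting the Coulomb kernel at distance $1/\eps$, we get $H(h)\le\sup\Lambda h\le\eps+\|h\|_2\sqrt{4\pi/\eps}\le9\eps$. Thus
\begin{equation}\label{eq-close}
\|L_t-f^2\|^2\le2H_\eps(L_t)+18\eps .
\end{equation}

Expanding $\|L_t-\mu_0\|^2\ge0$ gives $tH(L_t)\ge\int_0^tV(W_s)\,\dd s-tH(\mu_0)$. Since $\psi_0\le\psi_0(0)$, it follows from \eqref{eq-ground} that
\[
Z_t\ge\e^{-tH(\mu_0)}\,\frac{P_t\psi_0(0)}{\psi_0(0)}=\e^{\rho t}.
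\]
For any $Y\ge0$ with $\E\,\e^{tY}<\infty$, we have $\Eh_t\,\e^{t(Y-H(L_t))}=\E\,\e^{tY}/Z_t$. So Jensen's inequality gives
\begin{equation}\label{eq-Jensen}
\Eh_tY\le\Eh_tH(L_t)-\rho+\frac1t\log\E\,\e^{tY}.
\end{equation}
We use this twice, recalling from \eqref{eq-moments} that $\Eh_tH(L_t)\le C$. First take $Y=H_\eps(L_t)/(4\eps)$. By \eqref{eq-UV} we get $\Eh_tH_\eps(L_t)\le C\eps$, and then \eqref{eq-close} gives
\begin{equation}\label{eq-close2}
\Eh_t\|L_t-f^2\|^2\le C\eps .
\end{equation}
Now take $Y=\frac12\|\nabla f\|_2^2$. By \eqref{eq-Ito}, the last term of \eqref{eq-Jensen} is at most $C\eps^{-6}/t=C\eps$. Moreover, $H(L_t)\le H(f^2)+2\|L_t\|\,\|L_t-f^2\|$. By \eqref{eq-close2} and the Cauchy--Schwarz inequality,
\[
\Eh_t\big[\rho-\Ecal(f)\big]\le C\eps+2\,\Eh_t\big[\|L_t\|\,\|L_t-f^2\|\big]\le C\sqrt\eps .
\]
By the first part of Lemma \ref{lem-stable}, $\rho-\Ecal(f)$ is non-negative, so it tends to $0$ in $\Ph_t$-probability. By the second part, so does $\dist(f^2,\mathfrak m)$. Together with \eqref{eq-close2}, this proves Theorem \ref{thm-tube}.\qed

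\section{Tightness and identification of the limit: Proof of Theorem \ref{thm-main}}\label{sec-limit}

Fix $s>0$; for Theorem \ref{thm-main} one may take $s=1$. Let $t\ge\max(1,s)$ and $\kappa=\sqrt{1+s/t}$. Write $D_\kappa\mu$ for the image of $\mu$ under $x\mapsto\kappa x$.

\step{1}{An exact identity.}

\begin{lemma}\label{lem-identity}
Let $\xi$ be a random measure with law $\Qh_t$, independent of the Brownian motion $W$. For every bounded measurable $F$,
\begin{equation}\label{eq-identity}
\begin{aligned}
&\E\Big[F(D_\kappa\xi)\exp\big\{t(\kappa^3-1)H(\xi)\big\}\Big]\\
&\qquad=\E\Big[F\Big(\frac{sL_s+t\,\xi\star\delta_{W_s}}{s+t}\Big)\exp\Big\{2s\langle L_s,\xi\star\delta_{W_s}\rangle+\frac{s^2}tH(L_s)\Big\}\Big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We show that both sides equal
\begin{equation}\label{eq-both}
\frac1{Z_t}\,\E\Big[F(L_{s+t})\exp\Big\{\frac{(s+t)^2}tH(L_{s+t})\Big\}\Big].
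\end{equation}
The Brownian motion $(\kappa W_{r/\kappa^2})_{r\ge0}$ has occupation measure $D_\kappa L_t$ at time $s+t=\kappa^2t$. Since $H(D_\kappa L_t)=H(L_t)/\kappa$, the exponent for this motion is $t\kappa^3H(L_t)$. This gives the left side.

By the Markov property, $(s+t)L_{s+t}=sL_s+tL'\star\delta_{W_s}$, where $L'$ is a copy of $L_t$ that is independent of $(W_r)_{r\le s}$. The exponent is then $tH(L')+2s\langle L_s,L'\star\delta_{W_s}\rangle+\frac{s^2}tH(L_s)$. This gives the right side.
\end{proof}

\step{2}{Passing to the limit.} Let $\Mcal_{\le1}$ be the space of sub-probability measures on $\R^3$ with the vague topology, which is compact and metrizable. Let $K=\R^3\cup\{\infty\}$ be the one-point compactification. We put $\mu_\infty=0$, $V(\infty)=0$ and $\infty+y=\infty$. Then $x\mapsto\mu_x$ is a homeomorphism from $K$ onto a closed subset of $\Mcal_{\le1}$, and \eqref{eq-FK} makes sense on $K$, with $P_sf(\infty)=f(\infty)$.

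Take any sequence $t_n\to\infty$. By compactness and Skorokhod's representation theorem, after passing to a subsequence there are random measures $\xi_n$ with laws $\Qh_{t_n}$ that converge almost surely in $\Mcal_{\le1}$. We take them independent of $W$. By Theorem \ref{thm-tube}, along a further subsequence there are almost surely points $x_n\in\R^3$ with
\begin{equation}\label{eq-xn}
\|\xi_n-\mu_{x_n}\|\to0 .
\end{equation}
For $h\in C_c^\infty(\R^3)$ we have $\int h\,\dd\sigma=\langle-\Delta h/4\pi,\sigma\rangle$, so \eqref{eq-xn} implies that $\mu_{x_n}$ has the same vague limit as $\xi_n$. Hence there is a random point $X\in K$ such that $x_n\to X$ and $\xi_n\to\mu_X$ vaguely. Let $\nu$ be the law of $X$.

Let $f\in C(K)$. By Tietze's theorem there is $F\in C(\Mcal_{\le1})$ with $F(\mu_x)=f(x)$ for all $x\in K$. We let $n\to\infty$ in \eqref{eq-identity}, with $t=t_n$ and $\xi=\xi_n$. Almost surely, the two arguments of $F$ converge vaguely to $\mu_X$ and $\mu_{X+W_s}$. By \eqref{eq-xn}, the exponent on the left tends to $\theta s$, where
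\[
\theta=\tfrac32H(\mu_0)>0 .
\]
By \eqref{eq-xn} and the Cauchy--Schwarz inequality, the exponent on the right is
\[
2s\langle L_s,\mu_{x_n+W_s}\rangle+o(1)=\int_0^sV(x_n+W_s-W_r)\,\dd r+o(1)\longrightarrow\int_0^sV(X+W_s-W_r)\,\dd r .
\]
Both exponents are at most $2sH(\xi_n)+2sH(L_s)$. By \eqref{eq-moments} and independence, the integrands are therefore bounded in $L^2$, and the expectations converge. Since $(W_s-W_{s-r})_{r\le s}$ is a Brownian motion ending at $W_s$, we obtain
\begin{equation}\label{eq-eigen}
\e^{\theta s}\int_Kf\,\dd\nu=\int_KP_sf\,\dd\nu .
\end{equation}
Both sides are integrals of $f$ against finite measures on $K$, so \eqref{eq-eigen} holds for all bounded measurable $f$.

\step{3}{Proof of Theorem \ref{thm-main}.} The function $f=\one_{\{\infty\}}$ satisfies $P_sf=f$. As $\theta>0$, \eqref{eq-eigen} shows that $\nu(\{\infty\})=0$. This is the tightness. Taking $f=\psi_0$ and using \eqref{eq-ground}, we then find $\theta=\lambda$.

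On $\R^3$, the kernel $p(x,y)$ of $P_s$ is the heat kernel times a Brownian bridge expectation of $\exp\int V$. It is strictly positive and symmetric. By \eqref{eq-ground},
\[
q(x,y)=\e^{-\lambda s}\,p(x,y)\,\psi_0(y)/\psi_0(x)
\]
is a Markov transition density that leaves $\mu_0$ invariant. By \eqref{eq-eigen}, it also leaves $\psi_0\nu$ invariant. With $c=\int\psi_0\,\dd\nu$, the signed measure $\sigma=\psi_0\nu-c\mu_0$ thus has total mass zero and satisfies $\sigma q=\sigma$. If $\sigma\ne0$, then $\sigma^+q$ and $\sigma^-q$ both have strictly positive densities, so $\sigma q$ has strictly smaller total variation than $\sigma$. This is impossible. Hence $\sigma=0$, that is,
\[
\nu(\dd x)=c\,\psi_0(x)\,\dd x,\qquad\text{and necessarily}\qquad c^{-1}=\int\psi_0(x)\,\dd x .
\]
Since $\mu_X$ is almost surely a probability measure, the vague convergence $\xi_n\to\mu_X$ is weak convergence. So every sequence $t_n\to\infty$ has a subsequence along which $\Qh_{t_n}\to c\int\psi_0(x)\,\delta_{\mu_x}\,\dd x$ weakly on $\Mcal_1$. This proves Theorem \ref{thm-main}.\qed

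\begin{proof}[Proof of Corollary \ref{cor-path}]
Let $G$ be a bounded continuous function of the path on $[0,s]$, and replace $F(L_{s+t})$ by $G(W)$ in \eqref{eq-both}. The proof of Lemma \ref{lem-identity} then gives \eqref{eq-identity} with $G(W)$ in place of $F(\cdots)$ on the right, and with
\[
\Eh_t\big[G(\kappa W_{\cdot/\kappa^2})\exp\{t(\kappa^3-1)H(L_t)\}\big]
\]
on the left. Along the subsequence of Step 2, both exponential factors converge in $L^1$, and the left one converges to the constant $\e^{\lambda s}$. Therefore
\begin{align*}
\lim_{n\to\infty}\Eh_{t_n}G(\kappa W_{\cdot/\kappa^2})
&=c\,\e^{-\lambda s}\int\psi_0(x)\,\E\Big[G(W)\exp\Big\{\int_0^sV(x+W_s-W_r)\,\dd r\Big\}\Big]\dd x\\
&=c\int\psi_0(y)\Big(\int G\,\dd\PP^{(y)}\Big)\dd y .
\end{align*}
In the last step we substituted $y=x+W_s$ and used \eqref{eq-Pekar}. The limit does not depend on the subsequence, and $s$ is arbitrary. So, for each $s$, the rescaled path on $[0,s]$ converges in law to the asserted mixture. Since $\kappa\to1$ and rescaling is jointly continuous in $\kappa$ and the path, the same holds for $W$ on $[0,s/2]$. This proves the corollary.
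\end{proof}

\end{document}
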